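\documentclass{amsart}
\usepackage{times}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Lem}[theorem]{Lemma}
\newtheorem{Prop}[theorem]{Proposition}
\newtheorem{Cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bb}{\mathbb}
\newcommand{\mr}{\mathrm}
\newcommand{\frk}{\mathfrak}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pf}{\operatorname{pf}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\qf}[1]{\langle\!\langle #1\rangle\!\rangle}

\usepackage{hyperref}
\begin{document}

\title[Bertrand's theorem for Yang-Mills fields]{Bertrand's Theorem for Yang-Mills Fields and the Classification of Magnetized Kepler Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a particle with a Yang-Mills charge move in $\bb R^n\setminus\{0\}$ ($n\ge 3$) under an analytic potential $V(r)$ and a gauge field whose curvature annihilates the radial direction. The compact gauge group, the bundle and the co-adjoint orbit of charges are arbitrary, and the connection need not have any rotational symmetry. Suppose that bounded non-radial orbits exist and are all periodic. We prove that either the gauge force vanishes, or $n$ is odd and the system is Meng's generalized MICZ-Kepler problem or its oscillator counterpart.

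More generally, replace $\bb R^n$ by the cone over a closed Riemannian manifold $N$. If the gauge force is not zero, then $N$ is simply connected and all its geodesics are closed. If they have a common least period, as is automatic on a topological sphere, then $N$ is isometric to an even-dimensional round sphere or to a complex or quaternionic projective space, and the gauge field is the canonical one.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A planet returns to its initial state after each revolution. In 1873 Bertrand \cite{Bertrand} showed that this fact nearly determines the law of gravitation: among central forces, only those of Newton and Hooke have all their bounded orbits closed.

Once gauge forces are admitted, there are further examples. The MICZ-Kepler problem \cite{MC,Zw} involves a Dirac monopole in dimension $3$, and Iwai's model \cite{Iwai} involves a Yang monopole in dimension $5$. Meng constructed quantum models in all higher dimensions \cite{Meng07}, with the charge restricted to $0$ or $1/2$ in the even ones, and expected classical models to exist in all higher dimensions as well. In Ref.~\cite{Meng12} he found them in dimension $2k+1$, using the generalized Dirac monopole and some special co-adjoint orbits of $\mr{SO}(2k)$, the magnetic orbits. Two more families, with gauge groups $\mr U(1)$ and $\mr{Sp}(1)$, live on cones over projective spaces \cite{BM1,BM2}. All three families are tied to euclidean Jordan algebras \cite{Meng09}.

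The question is whether this list is complete. We answer it in Bertrand's terms, assuming neither a Lenz vector nor any symmetry of the angular part of the gauge field. For a central field on $\bb R^n_*=\bb R^n\setminus\{0\}$ with nonzero gauge force, periodicity of the bounded orbits implies that $n$ is odd, that the gauge field is the generalized Dirac monopole, that the charge lies on a magnetic orbit, and that
$$
V={Q\over 2r^2}-{a\over r}\qquad\mbox{or}\qquad V={Q\over 2r^2}+ar^2
$$
with the constant $Q$ of Ref.~\cite{Meng12}. In particular, there is no such classical model in even dimensions. Over a general cone we obtain exactly the three families above, up to a rational change of the cone angle. When the base is not a topological sphere we assume for this that its closed geodesics have a common least period. By Berger's conjecture this assumption should always hold in our situation. The rigidity is due to the gauge force, since without it the cone over any Zoll surface with geodesics of length $2\pi$ has closed Kepler orbits.

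Bertrand's theorem has been extended to curved spaces \cite{Perlick,BEHR}, to two-dimensional cones \cite{BKM} and to magnetic fields on surfaces \cite{KP}, in each case under rotational symmetry. Montgomery \cite{RMont} solved the equation of motion in the generalized Dirac monopole for every charge and observed that generic charges give non-closed orbits. Without symmetry, the closest results concern abelian fields whose trajectories are periodic along a sequence of energies tending to zero. Asselle and Benedetti \cite{AB} proved rigidity on surfaces. For a symplectic magnetic form in higher dimensions, Benedetti, Bimmermann and Sanjay \cite{BBS} obtained an almost K\"ahler structure and a curvature identity, hence a complex space form provided that the structure is integrable. Those results need fewer energies than ours does. Our main concern is the non-abelian case, in which the group and the co-adjoint orbit are among the unknowns.

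The proof compares slow particles, which move on small circles, with fast ones, which follow geodesics. The space of trajectories thereby acquires two fibrations, and the Riemann-Roch formula for them is restrictive enough to determine the co-adjoint orbit. We borrow the use of the manifold of geodesics from Weinstein \cite{Weinstein} and the counting of roots of a Hilbert polynomial from Kobayashi and Ochiai \cite{KO}. A later step generalizes Hitchin's lemma on hyperk\"ahler structures \cite{Hitchin}.

\vskip 10pt
In section \ref{phase}, we recall Sternberg's phase spaces and the facts about periodic flows that we need. In section \ref{monopoles}, we describe the {\bf standard monopoles}. In section \ref{rigidity}, we state and prove the main result, which characterizes them by the periodicity of their trajectories. In the last section, we deduce Bertrand's theorem for Yang-Mills fields.

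\section{Sternberg's phase spaces and periodic flows}\label{phase}
Throughout, $N$ is a closed connected Riemannian manifold of dimension $m\ge2$, $G$ is a compact connected Lie group, and $P\to N$ is a principal $G$-bundle with connection form $\theta$ and curvature $\Omega$. These data are only assumed smooth. We identify $\frk g^*$ with $\frk g$ by an invariant inner product, fix an orbit $\cO=G\cdot\xi=G/L$ of dimension $2d$, and put
$$Z=P\times_G\cO=P/L.$$
For $p\in P$ over $x$, define the linear map $\Phi_p:\frk g\to\frk{so}(T_xN)$ by $\ip{\Phi_p(\lambda)u,v}=\ip{\lambda,\Omega_p(u,v)}$. The field felt by the charge $z=pL$ is $F_z=\Phi_p(\xi)$.

The orbit $\cO$ is a product of orbits of the simple factors of $G$. If the component of $\Omega$ in one of these factors vanishes identically, that factor has no influence on $F$, and \emph{we always set the corresponding component of $\xi$ equal to zero}. This takes periodic motions to periodic motions. By a {\bf gauge field} we mean the bundle $Z\to N$ together with its parallel transport and the map $F$, up to isomorphism.

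Let $\frk z$ be the center of the Lie algebra $\frk l$ of $L$. For $\lambda\in\frk z$, the form $d\ip{\lambda,\theta}$ descends to a closed two-form $\sigma_\lambda$ on $Z$. It has no mixed part, its horizontal part is $\ip{\Phi_p(\lambda)\,\cdot\,,\cdot\,}$, and its vertical part is an invariant form on $G/L$. We write $\sigma=\sigma_\xi$.

Sternberg's phase space \cite{Sternberg} is the pullback $M\to Z$ of $TN$, with the symplectic form $\omega=d\alpha+\sigma$, where $\alpha=\ip{v,dx}$. In Ref.~\cite{Meng12}, $Z$ and $M$ are written $\cO_\sharp$ and $\cO^\sharp$. With the convention $\iota_{X_H}\omega=-dH$, the hamiltonian ${1\over2}|v|^2$ gives Wong's equations:
\begin{equation}\label{Wong}
\dot x=v,\qquad \nabla_tv=-F_zv,\qquad z(t)\mbox{ is horizontal}.
\end{equation}
The speed $s=|v|$ is conserved. The Liouville measure is locally the product of those of $TN$ and $\cO$, so
\begin{equation}\label{volume}
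\mr{vol}\{|v|\le s\}=\mr{const}\cdot s^m.
\end{equation}

We shall use the following known results.

\smallskip
(F1) (Duistermaat-Heckman \cite{DH}) Let a hamiltonian with periodic flow be proper over an interval of regular values. Then the volume between a fixed level and a variable level is a polynomial in the latter. If the flow is a free action of $\bb R/2\pi\bb Z$, the derivative of this polynomial is $2\pi$ times the volume of the reduced space, and the class of the reduced form varies linearly, with slope $2\pi$ times the Chern class of the circle bundle.

(F2) (Montgomery \cite{DMont}) A homeomorphism of a connected manifold under which every point is periodic has finite order.

(F3) (Palais-Stewart \cite{PS}) In a smooth one-parameter family of circle actions on a closed manifold, the actions are conjugate by an isotopy starting at the identity.

(F4) (Bott-Samelson and McCleary \cite{Besse,McC}; see Ref.~\cite{RW} and section 2 of Ref.~\cite{MS}) Let $N$ be simply connected, of dimension $2k$, with all geodesics closed. Then $H^*(N;\bb Z)$ is the cohomology ring of $\mr S^{2k}$, $\bb{CP}^k$, $\bb{HP}^{k/2}$ or $\bb{OP}^2$. Its generator has degree $2\kappa+2$, where $\kappa=k-1$, $0$, $1$ or $3$ respectively. If the prime closed geodesics all have the same length, their Morse index is $2\kappa+1$. They do have the same length when $N$ is homeomorphic to $\mr S^{2k}$ (Gromoll-Grove \cite{GG}, Radeschi-Wilking \cite{RW}).

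(F5) (Berger, Kazdan, Weinstein, Yang \cite{Besse,Weinstein,Yang}) A closed Riemannian manifold in which the cut locus of every point is a single point, at a fixed distance, is a round sphere.

\section{Standard monopoles}\label{monopoles}
In each of the following three gauge fields, a point $z\in Z$ over $x$ is an orthogonal complex structure $J$ on $T_xN$, parallel transport is that of Levi-Civita, and $F_z=J$.
\begin{enumerate}
\item $N=\mr S^{2k}$ has curvature $1$, $G=\mr{SO}(2k)$, and $Z$ consists of all the orthogonal complex structures inducing a given orientation.
\item $N=\bb{CP}^k$ has holomorphic sectional curvature $1$, $G=\mr U(1)$, and $Z=N$.
\item $N=\bb{HP}^{k/2}$ ($k$ even) has maximal sectional curvature $1$, $G=\mr{Sp}(1)$, and $Z$ is the twistor space, with fiber $\mr S^2$.
\end{enumerate}
These fit into section \ref{phase}, because the $\frk g$-component of the Riemannian curvature $R(u,v)$ is a nonzero constant multiple of the $\frk g$-component of $u\wedge v$.

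Let $c,Q>0$. If we multiply the metric by $c^2$ and $\xi$ by $c\sqrt Q$, then $F_z$ becomes $c^{-1}\sqrt Q\,J$. The result shall be called a {\bf standard monopole of radius $c$ and strength $Q$}. The first example with $c=1$ is the restriction to the unit sphere of the generalized Dirac monopole of Ref.~\cite{Meng12}. The charge is then on a magnetic orbit, and $Q$ has the same meaning as there.

\begin{Prop}\label{converse}
In a standard monopole, every solution of Eq.~(\ref{Wong}) with speed $s>0$ has period $2\pi c/\sqrt{s^2+Q}$.
\end{Prop}
\begin{proof}
By scaling we may take $c=Q=1$. The plane spanned by $v$ and $Jv$ is tangent to a totally geodesic two-sphere of curvature $1$. The holonomy of $N$ over this sphere is generated by $R(v,Jv)$, which commutes with $J$. Hence $J$ extends to a parallel field over the sphere and preserves its tangent planes. The solution therefore runs along a circle of geodesic curvature $1/s$ on this sphere, and that circle has length $2\pi s/\sqrt{s^2+1}$.
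\end{proof}

Equivalently, the flow of the hamiltonian $\sqrt{|v|^2+Q}$ has period $2\pi c$.

\section{The rigidity of standard monopoles}\label{rigidity}
Our main result is the converse of Proposition \ref{converse}.

\begin{Thm}\label{main}
Consider an arbitrary gauge field over $N$. Suppose that, for some $Q\ge0$, the flow of $\varphi=\sqrt{|v|^2+Q}$ on $\{v\ne0\}\subset M$ is periodic, with least common period $2\pi c$.

1) If $Q=0$, then $F=0$.

2) If $Q>0$, then every $F_z$ is invertible, $N$ is simply connected and of even dimension, and all geodesics of $N$ are closed.

3) Let $Q>0$, and assume that $N$ is homeomorphic to a sphere or that its prime closed geodesics all have the same length. Then the metric and the gauge field are those of a standard monopole of radius $c$ and strength $Q$.
\end{Thm}
\begin{proof}
We prove part 2) here. Undoing the scaling of section \ref{monopoles}, we may assume $c=Q=1$. Let $S\to Z$ be the unit sphere bundle of $M$. Let $X$ be the vector field on $S$ that follows geodesics and transports $z$ in parallel, and let $Y$ be the one whose flow is $(z,u)\mapsto(z,e^{-tF_z}u)$. Identify the level $s=\tan\eps$ with $S$ by $v=su$. There the flow of $\varphi$ is generated by
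\begin{equation}\label{family}
X_\eps=\sin\eps\,X+\cos\eps\,Y.
\end{equation}
By continuity, $X_\eps$ generates an action of $\mr S^1=\bb R/2\pi\bb Z$ for all $\eps\in[0,\pi/2]$. By (F3) there is an isotopy $\psi_\eps$ of $S$ with $X_\eps=(\psi_\eps)_*Y$.

Taking $\eps=\pi/2$, we see that all geodesics are closed. Since $X$ has no zeros, neither has $Y$. So each $F_z$ is invertible and $m=2k$ is even. Every element of $G$ fixes a point of $\cO$, so every closed geodesic lifts to a closed orbit of $X$ of the same period. The isotopy moves this orbit to an orbit of $Y$, which lies over a single point of $N$. Thus every closed geodesic is contractible, and $N$ is simply connected.

Parts 1) and 3) occupy the next two subsections.
\end{proof}

\subsection{Proof of part 1) of Theorem \ref{main}}
Here every trajectory closes up after the length $\ell=2\pi c$. Assuming $F\ne0$, we shall find slow trajectories that are trapped near a point, and compute their action in two ways.

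Choose $z_0$ where the operator norm of $F$ attains its maximum $b>0$. Near $z_0$, the pullback of $TN$ splits orthogonally into $F$-invariant subbundles $E_1\oplus E_2$, where $E_1$ is the kernel of $F^2+b^2$ at $z_0$. Choose coordinates $y$ on $Z$ centered at $z_0$ and orthonormal frames of $E_1$ and $E_2$. In terms of arc length and $u=v/s=u_1+u_2$, Eq.~(\ref{Wong}) reads
$$
y'=\Lambda(y)u,\qquad u_i'=-s^{-1}F_i(y)u_i+\Gamma_i(y,u).
$$
Here $\Lambda(y)$ is the horizontal lift, $F_i$ is skew, and the connection term $\Gamma_i$ is quadratic in $u$. Put $J=F_1(0)/b$. We claim that
\begin{equation}\label{mirror}
\ip{\Gamma_2(0,u)+\Gamma_2(0,Ju),w}=0\qquad\mbox{for }u\in E_1|_{z_0},\ w\in\ker F_{z_0}.
\end{equation}
Extend $w$ to a section $W$ of $E_2$, so that $\ip{\Gamma_2(0,u),w}=\ip{u,\nabla_uW}$. View $F$ as a two-form, and take all derivatives horizontally at $z_0$. The maximality of $b$ gives $(\nabla_wF)(u,Ju)=0$. Differentiating $F(E_1,W)=0$ gives $(\nabla_vF)(u,w)=-F(u,\nabla_vW)$ for every $v$. The Bianchi identity now yields
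$$
0=(\nabla_uF)(Ju,w)-(\nabla_{Ju}F)(u,w)=b\ip{u,\nabla_uW}+b\ip{Ju,\nabla_{Ju}W},
$$
which is the claim.

On quadratic maps $q:E_1|_{z_0}\to E_2|_{z_0}$, consider the skew operator sending $q$ to
$$u\mapsto F_2(0)q(u)-dq_u(bJu).$$
The eigenvalues of $F_2(0)$ have modulus less than $b$, and the second term has eigenvalues $0$ and $\pm2ib$. So the kernel consists of the maps that are invariant under $e^{tJ}$ and take values in $\ker F_{z_0}$. By Eq.~(\ref{mirror}), $\Gamma_2(0,\cdot)$ is orthogonal to this kernel, so it is the image of some $q$. With this $q$, put
$$
\tilde y=y-{s\over b}\Lambda(0)Ju_1,\qquad \tilde u=u_2-s\,q(u_1).
$$
Then
$$
\tilde y'=O(|y|+|u_2|+s),\qquad \tilde u'=-s^{-1}F_2(y)\tilde u+O(|y|+|u_2|+s).
$$
Start at $y=0$ with a fixed unit vector of $E_1$. Since $F_2$ is skew, Gronwall's inequality applied to $|\tilde y|^2+|\tilde u|^2$ shows that $y$, $u_2$ and $\tilde y'$ are $O(s)$ on $[0,\ell]$. In particular, for small $s$ the whole closed trajectory stays in the chart.

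Let $\sigma_{z_0}$ be the value of $\sigma$ at $z_0$, and let $\vartheta={1\over2}\sigma_{z_0}(y,dy)+O(|y|^2)$ be a primitive of $\sigma$. Integration by parts gives $\oint\sigma_{z_0}(\tilde y,y')=O(s^2)$, while $\sigma_{z_0}(y-\tilde y,y')=-s+O(s^2)$. Hence
$$
\oint(\alpha+\vartheta)=\ell s-{\ell s\over2}+O(s^2).
$$
On the other hand, $d(\alpha+\vartheta)=\omega$ and these loops are $\ell$-periodic orbits of the hamiltonian $|v|$. By Stokes' theorem, the derivative of the left side with respect to $s$ is $\ell$. This is a contradiction. \qed

\subsection{Proof of part 3) of Theorem \ref{main}}
We keep the normalization $c=Q=1$ and the family (\ref{family}). Being conjugate, these circle actions are all effective.

\begin{Lem}\label{free}
The circle actions are free, the prime closed geodesics have length $2\pi$, and $F_z^2=-1$ for all $z$.
\end{Lem}
\begin{proof}
By hypothesis or by (F4), the prime closed geodesics have a common length $2\pi/w$, with $w$ a positive integer. The oriented ones form a closed manifold $B$ of dimension $4k-2$. Let $S'\subset S$ be the fixed set of $\bb Z_w\subset\mr S^1$. We compare the Euler characteristics of $S/\mr S^1$ and $S'/\mr S^1$ at the two ends of the family.

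For $\eps=\pi/2$, these spaces fiber over $B$ with fibers $\cO/\ip g$ and $\cO^g$, where $g\in G$ is the holonomy along a prime geodesic. The action of $g$ on $\cO$ has finite order and is trivial on cohomology, so both fibers have Euler characteristic $\chi(\cO)$. Thus $\chi(S/\mr S^1)=\chi(S'/\mr S^1)$.

For $\eps=0$, the action is linear on the fibers of $M\to Z$, and $S'$ is the sphere bundle of a subbundle of some rank $2k'$. The two quotients are bundles of weighted projective spaces over $Z$, with Euler characteristics $k\chi(Z)$ and $k'\chi(Z)$. As $\chi(Z)=\chi(N)\chi(\cO)\ne0$ by (F4), we get $k'=k$. So $S'=S$ and $w=1$. The action generated by $X$ is then free, hence so is the action $e^{-tF}$. This means that the eigenvalues of $F$ are $\pm i$.
\end{proof}

Hereafter we write $J$ for $F$. The rest of the proof is divided into two cases.

\vskip 10pt
\underline{Case 1}. $\cO$ is a point.

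Then $\sigma$ is a symplectic form on $N$, so $N$ has the cohomology ring of $\bb{CP}^k$ by (F4). Let $\hat N\to N$ be the circle bundle whose Euler class is a generator. It is simply connected. For a suitable parametrization of its structure group, it has a connection form $\eta$ with $d\eta=\sigma$. Give $\hat N$ the Kaluza-Klein metric $g_N+\eta^2$. A unit speed geodesic making the angle $\eps\in[0,\pi]$ with the fibers projects to an orbit of $X_\eps$. These orbits are $2\pi$-periodic, by time reversal also for $\eps>\pi/2$.

So the geodesic flow at time $2\pi$ moves each unit vector $w$ by an element $\gamma(w)$ of the structure group. Such a map changes the Liouville form by $\cos\eps\,d\gamma$. The geodesic flow preserves this form, so $\gamma$ is constant. Thus all geodesics from a point $x\in\hat N$ meet at $x\gamma$ at time $2\pi$.

The conjugate point at time $2\pi$ has the same multiplicity $2k$ on every geodesic. Consequently the number of conjugate points in $(0,2\pi)$ does not depend on the geodesic. Along a fiber the Jacobi operator is $-J^2/4=1/4$, so this number is zero. It follows that $\exp_x$ induces a local homeomorphism to $\hat N$ from the closed ball of radius $2\pi$ with its boundary collapsed to a point. At the collapsed point this holds because the final velocity $w\gamma$ depends homeomorphically on $w$. Since $\hat N$ is simply connected, the map is a homeomorphism, and the cut locus of $x$ is the point $x\gamma$.

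By (F5), $\hat N$ is the round sphere of radius $2$. The fibers are the orbits of a unit Killing field, so they form a Hopf fibration. Hence we have the standard monopole over $\bb{CP}^k$.

\vskip 10pt
\underline{Case 2}. $d>0$.

By the convention of section \ref{phase}, $J$ is nonconstant on some fiber of $Z$, so $k\ge2$. Let $E\to Z$ be the pullback of $TN$ with the complex structure $J$. Let $T_\cO$ be the vertical tangent bundle of $Z$, with the invariant complex structure compatible with $\sigma$. The form $\sigma$ is symplectic, and $TZ=E\oplus T_\cO$ as complex bundles. Moreover $Z$ is the minimum set of $\varphi$, and the circle acts on its normal bundle by $e^{-tJ}$. So the normal bundle is $\bar E$, with weight one.

Let $\Sigma=S/\mr S^1$ be the space of trajectories, the quotients for different $\eps$ being identified by $\psi_\eps$. The two ends of the family give two fibrations:
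\begin{equation}\label{two}
\bb{CP}^{k-1}\to\Sigma=\bb P(\bar E)\to Z,\qquad\qquad \cO\to\Sigma\to B.
\end{equation}
We use real cohomology and regard $H^*(Z)$ as a subring of $H^*(\Sigma)$. Since $\psi_\eps$ is an isotopy, a class of $Z$ has the same restriction to a fiber of $\Sigma\to B$ as to a fiber of $Z\to N$.

Let $h$ be the hyperplane class of $\bb P(\bar E)$. By (F1), the reduced symplectic form at the level $\varphi$ has class $[\sigma]+2\pi(\varphi-1)h$. Letting $\varphi\to\infty$, we see that $2\pi h$ is the pullback of the class of the natural symplectic form of $B$. In particular $h^{2k}=0$.

The map $(z,u)\mapsto(z,-u)$ reverses $X$, so it induces an involution $\rho$ of $\Sigma$ with $\rho^*h=-h$. On $S$ this map is isotopic to the identity through $e^{tJ}$. Hence $\rho$ reverses the orientation of $\Sigma$, and by the Gysin sequence there is a linear function $\tau$ on $H^2(Z)$ with
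$$\rho^*a=a-2\tau(a)h.$$
The class $a_0=a-\tau(a)h$ is invariant under $\rho$. Finally, with $\hat A$ denoting the $\hat A$-class, put
$$
\cA_Z(a)=\int_Z\hat A(Z)e^a,\qquad \cA_\cO(a)=\int_\cO\hat A(\cO)e^a.
$$

\begin{Lem}\label{key}
With $\kappa$ as in (F4), the following statements hold.

1) $\tau([\sigma]/2\pi)=1$.

2) $\tau(c_1(T_\cO))=\kappa$.

3) There is a constant $C\ne0$ such that, for all $a\in H^2(Z)$,
\begin{equation}\label{RR}
\cA_Z\Big(a+{c_1(E)\over2}\Big)=C\,\cA_\cO(a)\prod_{j=1}^k\big(2\tau(a)+j\big).
\end{equation}
\end{Lem}
\begin{proof}
1) Let $a=[\sigma]/2\pi$. The reduced class is $2\pi(a_0+(\varphi-1+\tau(a))h)$. Applying $\rho$, we see that the volume of the reduced space is an odd polynomial in $\varphi-1+\tau(a)$. By (F1) and Eq.~(\ref{volume}), it is a nonzero multiple of $\varphi(\varphi^2-1)^{k-1}$. Hence $\tau(a)=1$.

2) Pull $TM$ back to $S$ by $(z,u)\mapsto(z,su)$. We get a family of $\mr S^1$-equivariant symplectic vector bundles, whose first Chern class $\gamma\in H^2(\Sigma)$ does not depend on $s$. At $s=0$ the bundle is $E\oplus T_\cO\oplus\bar E$, with weight one on the last summand. So
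$$\gamma=c_1(T_\cO)+kh.$$
To reach $s=\infty$, use the two connections to split a tangent vector of $M$ as $(\delta x,\delta v,\delta z)$, with $\delta z\in T_\cO$. Put $\delta x=s^{-1/2}U$ and $\delta v=s^{1/2}W$. As $s\to\infty$, $\omega$ tends to the sum of the standard form in $(U,W)$ and the form $\sigma$ on $T_\cO$. Up to terms $O(s^{-1/2})$, the linearized equations of the flow of $\varphi$ are
$$
\nabla_tU=W-\ip{W,u}u,\qquad\nabla_tW=-R(U,u)u,\qquad\nabla_t\delta z=0.
$$
The limit bundle therefore descends to $TB\oplus\bb C\oplus T_{\Sigma/B}$, and the last summand is preserved by $\rho$.

On the unit tangent bundle of $N$, the square of the determinant of $TB$ is trivialized by the Lagrangian subbundle $U=0$. Along a closed geodesic, the Jacobi flow turns this trivialization as many times as there are conjugate points in $(0,2\pi]$. All normal Jacobi fields being periodic, this number is the Morse index plus $2k-1$, that is, $2\kappa+2k$. Thus
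$$\gamma=(k+\kappa)h+c_1(T_{\Sigma/B}).$$
Computing $\gamma-\rho^*\gamma$ from the two expressions gives the statement.

3) By part 1) and continuity, we may assume that $\tau=\tau(a)$ is irrational. Consider the polynomial
$$
\chi(t)=\int_\Sigma\hat A(\Sigma)\,e^{a_0+th}=\int_\Sigma\hat A(\Sigma)\,e^{a+(t-\tau)h}.
$$
It is odd because of $\rho$. By the second fibration in (\ref{two}), its degree is at most $2k-1$, and the coefficient of $t^{2k-1}$ is $C'\cA_\cO(a)$ with $C'$ independent of $a$.

The vertical tangent bundle of the first fibration has first Chern class $kh-c_1(E)$. By the Riemann-Roch formula for a projective bundle, the fiber integral of its Todd class times $e^{-jh}$ is $1$ for $j=0$ and is $0$ for $1\le j\le k-1$. Therefore
$$
\chi(\tau+k/2)=\cA_Z\big(a+c_1(E)/2\big),\qquad\chi(\tau+k/2-j)=0\quad(1\le j\le k-1).
$$
These $k-1$ roots, their negatives and $0$ are distinct, so
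$$
\chi(t)=C'\cA_\cO(a)\,t\prod_{j=1}^{k-1}\big(t^2-(\tau+k/2-j)^2\big).
$$
Setting $t=\tau+k/2$ gives Eq.~(\ref{RR}) with $C=C'(k-1)!/2$. The left side of Eq.~(\ref{RR}) is not the zero polynomial, because $Z$ is symplectic. So $C\ne0$.
\end{proof}

The top degree part of Eq.~(\ref{RR}) already restricts the gauge group.

\begin{Lem}\label{simple}
Without changing the gauge field, we may assume that $G$ is simple and that $\xi$ is a positive multiple of a fundamental weight.
\end{Lem}
\begin{proof}
Orient $N$ by $J$. For $\lambda,\lambda'\in\frk g$, let $\pf(\lambda)$ be the average over $p\in P$ of the Pfaffian of $\Phi_p(\lambda)$, and let $\qf{\lambda,\lambda'}$ be the average of $-{1\over2k}\tr(\Phi_p(\lambda)\Phi_p(\lambda'))$. Both are $G$-invariant. The second is a positive semi-definite form. By our convention it is definite on each simple ideal in which $\xi$ has a nonzero component.

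For $\lambda\in\frk z$ write $\tau(\lambda)=\tau([\sigma_\lambda]/2\pi)$. Since $\sigma_\lambda$ has no mixed part, $\int_Z\sigma_\lambda^{k+d}$ is a constant times $\pf(\lambda)\int_\cO\sigma_\lambda^d$. By Eq.~(\ref{RR}) it is also a constant times $\tau(\lambda)^k\int_\cO\sigma_\lambda^d$. As $\pf(\xi)=\tau(\xi)=1$, we obtain
$$
\pf(\lambda)=\tau(\lambda)^k,\qquad\tau(\lambda)=\qf{\xi,\lambda}\qquad(\lambda\in\frk z),
$$
the second identity being the derivative of the first at $\xi$.

Let $\eta\in\frk z$ satisfy $\tau(\eta)\ne0$. We claim that its centralizer $\frk g_\eta\supset\frk l$ equals $\frk l$. Let $\lambda$ be the component of $\xi$ in $[\frk g_\eta,\frk g_\eta]$. It is $L$-invariant, so it lies in $\frk z$. The differential of $\pf$ at $\eta$ is invariant under the stabilizer of $\eta$, so it vanishes on $\lambda$. Thus $k\tau(\eta)^{k-1}\tau(\lambda)=0$, and $\qf{\lambda,\lambda}=\qf{\xi,\lambda}=0$. Now $\lambda$ lies in the sum of the simple ideals in which $\xi$ has a nonzero component, so $\lambda=0$. Hence $\xi$ is central in $\frk g_\eta$, which proves the claim.

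Write $\xi=\xi_0+\sum n_i\varpi_i$, where $\xi_0$ is central in $\frk g$, the $\varpi_i$ are distinct fundamental weights, and $n_i>0$. The sum is not empty, since $d>0$. Each $\varpi_i$ lies in $\frk z$ and has $\qf{\xi,\varpi_i}>0$, so its centralizer is $\frk l$. Thus only one $\varpi_i$ occurs. The centralizer of $\xi_0$ is not $\frk l$, so $0=\tau(\xi_0)=\qf{\xi_0,\xi_0}$. Hence $\Phi_p(\xi_0)=0$ for all $p$. We may drop $\xi_0$ and pass to the simple quotient of $G$ that acts on $\cO$.
\end{proof}

Now $H^2(\cO;\bb Z)=\bb Z$. Let $y\in H^2(Z)$ be the positive multiple of $[\sigma]$ that restricts to a generator, and put $t=\tau(y)>0$. Since $\frk z$ is a line, $c_1(T_\cO)=\nu y$, where $\nu>0$ is the Fano index of $\cO$. Part 2) of Lemma \ref{key} gives $\kappa=\nu t>0$. So $H^2(N)=0$, $H^2(Z)=\bb Ry$, and by (F4)
\begin{equation}\label{cases}
\kappa=1,\qquad\mbox{or}\qquad\kappa=k-1,\qquad\mbox{or}\qquad(\kappa,k)=(3,8).
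\end{equation}
Write $c_1(E)=2ey$. On a fiber $\cO$ the bundle $E$ is trivial as a real bundle, so its first Chern class is even, and $e$ is an integer.

\begin{Lem}\label{roots}
We have $4et(k+d)=k(k+1)$. Moreover, $\kappa+2t(2e-1)$ is an integer not exceeding $k$.
\end{Lem}
\begin{proof}
For $a=xy$ with $x\in\bb R$, Eq.~(\ref{RR}) becomes
\begin{equation}\label{RR1}
\cA_Z((x+e)y)=C\,\cA_\cO(xy)\prod_{j=1}^k(2tx+j).
\end{equation}
The polynomials $\cA_Z(xy)$ and $\cA_\cO(xy)$ have degrees $k+d$ and $d$, and each is even or odd. Comparing the sums of the roots on the two sides gives the first statement. In particular $e\ge1$.

The number $\cA_\cO((n+\nu/2)y)$ is the holomorphic Euler characteristic of the $n$-th power of the ample generator on $\cO$. By Weyl's dimension formula, this polynomial in $n$ vanishes at $n=-1$ and is positive for real $n\ge0$. So $\cA_\cO(xy)$ vanishes at $x_0=\nu/2-1$ and has no real root with $|x|\ge\nu/2$. The roots of the left side of Eq.~(\ref{RR1}) are symmetric about $-e$, so $-2e-x_0$ is one of them. It is less than $-\nu/2$, hence equal to $-j/2t$ for some $1\le j\le k$. This says that $j=\kappa+2t(2e-1)$.
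\end{proof}

We next turn these numerical conditions into pointwise ones. Fix $x\in N$ and identify the fiber $Z_x$ with $\cO$. As $\frk z$ is a line, the invariant K\"ahler metric of $\cO$ is Einstein, and we scale it so that its Einstein constant is $1$. The linear functions on $\cO\subset\frk g$ are Killing potentials of mean zero. They therefore satisfy $\Delta f=2f$, where $\Delta=d^*d$; see Ref.~\cite{Mats}. This applies to the entries of $J:\cO\to\frk{so}(T_xN)$. Taking the Laplacian of $J^2=-1$ gives
\begin{equation}\label{energy}
\sum_a(\partial_aJ)^2=-2,
\end{equation}
where $\partial_a$ is an orthonormal basis of a tangent space of $\cO$.

Identify $E|_\cO$ with the image of the projection $\Pi=(1-iJ)/2$ in the trivial bundle with fiber $T_xN\otimes\bb C$. It has the connection $D=\Pi d$, the second fundamental form $\beta=(1-\Pi)(d\Pi)\Pi$, and the curvature $R^E=\beta^*\wedge\beta$. By Eq.~(\ref{energy}),
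\begin{equation}\label{beta}
\sum_a\beta(\partial_a)^*\beta(\partial_a)={1\over2}.
\end{equation}
So, if $\zeta_j$ is a unitary basis of $T^{1,0}\cO$, the mean curvature of $E|_\cO$ is
\begin{equation}\label{K}
K:=\sum_jR^E(\zeta_j,\bar\zeta_j)={1\over2}-2\sum_j\beta(\zeta_j)^*\beta(\zeta_j).
\end{equation}

\begin{Lem}\label{hol}
We have $K=1/2$ and $\beta(\zeta_j)=0$. Moreover, either $\kappa=d=1$, or $\kappa=k-1$ and $d=k(k-1)/2$.
\end{Lem}
\begin{proof}
The average of the trace of the mean curvature of a bundle depends linearly on its first Chern class, and equals $d$ for the tangent bundle of $\cO$. So the average of $\tr K$ is $2ed/\nu$. By Eq.~(\ref{K}) it is at most $k/2$. Using $\kappa=\nu t$ and Lemma \ref{roots}, this inequality becomes
\begin{equation}\label{ineq}
d(k+1)\le\kappa(k+d),
\end{equation}
and equality holds exactly when all $\beta(\zeta_j)$ vanish everywhere. We go through the list (\ref{cases}).

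If $\kappa=1$, then (\ref{ineq}) forces $d=1$, and equality holds.

If $\kappa=k-1$, then (\ref{ineq}) reads $d\le k(k-1)/2$. The integer in Lemma \ref{roots} exceeds $\kappa$, so it equals $k$, and $2t(2e-1)=1$. Then $4et=2e/(2e-1)\le2$, and Lemma \ref{roots} gives $d\ge k(k-1)/2$. Again equality holds.

If $(\kappa,k)=(3,8)$, then $d\le4$ by (\ref{ineq}). An orbit of a fundamental weight with $d\le4$ is a projective space or a quadric, so $(d,\nu)$ is one of $(1,2)$, $(2,3)$, $(3,3)$, $(3,4)$, $(4,4)$, $(4,5)$. Lemma \ref{roots} gives $e=6\nu/(8+d)$, which is an integer only for $(4,4)$. There $e=2$ and $t=3/4$, so $\kappa+2t(2e-1)=15/2$ is not an integer. This possibility therefore does not occur.
\end{proof}

Let $\nabla J$ denote the covariant derivative of $J$ in horizontal directions. For $\cO=\mr S^2$ the next statement is a form of Hitchin's lemma.

\begin{Lem}\label{parallel}
$\nabla J=0$.
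\end{Lem}
\begin{proof}
At $x$, the tensor $T(u,v,w)=\ip{(\nabla_uJ)v,w}$ is the pairing of the charge with $\nabla\Omega$. It is thus a linear function on $\cO$, and $\int_\cO|dT|^2=2\int_\cO|T|^2$.

Differentiating $J^2=-1$ shows that $T$ vanishes when its last two arguments have opposite types. The cyclic sum of $T$ is zero by the Bianchi identity, so $T$ vanishes unless all three arguments have the same type. Hence $T=T'+\overline{T'}$, where, using the metric, $T'$ is a section of $E^{\otimes3}$ over $\cO$.

We have $dT'=DT'+\beta_1T'+\beta_2T'+\beta_3T'$, with $\beta_i$ acting on the $i$-th factor. These four terms and their conjugates lie in the eight mutually orthogonal summands of $(E\oplus\bar E)^{\otimes3}$. By Eq.~(\ref{beta}), $|dT|^2=2|DT'|^2+3|T'|^2$. Since $|T|^2=2|T'|^2$, we get
$$\int_\cO|DT'|^2={1\over2}\int_\cO|T'|^2.$$
By Lemma \ref{hol}, $E^{\otimes3}$ has mean curvature $3/2$, so the Bochner-Kodaira identity gives
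$$\int_\cO|DT'|^2=2\int_\cO|D^{0,1}T'|^2+{3\over2}\int_\cO|T'|^2.$$
Therefore $T'=0$.
\end{proof}

\begin{Lem}\label{curv}
For every $(z,u)\in S$, the plane spanned by $u$ and $J_zu$ has sectional curvature $1$.
\end{Lem}
\begin{proof}
By Lemma \ref{parallel}, $X^\perp:=[Y,X]$ is the horizontal lift of $-Ju$, and $[Y,X^\perp]=-X$. Hence $[X,X^\perp]$ commutes with $Y$, and $X$ has average zero over the flow of $Y$.

Let $W_\eps$ generate the isotopy $\psi_\eps$, so that $\partial_\eps X_\eps=[X_\eps,W_\eps]$. At $\eps=0$, this identity and its derivative read
$$
X=[Y,W_0],\qquad -Y=[X,W_0]+[Y,\dot W_0].
$$
The first shows that $W_0+X^\perp$ commutes with $Y$. Averaging the second over the flow of $Y$ then gives $[X,X^\perp]=Y$. The component of $[X,X^\perp]$ along the fibers of $S\to Z$ is $R(u,Ju)u$, so $R(u,Ju)u=-Ju$.
\end{proof}

We can now finish Case 2. Suppose first that $\kappa=k-1$. By Lemma \ref{hol}, the Chern form of $E|_\cO$ is a closed $(1,1)$-form with constant positive trace. It is harmonic, hence a multiple of the K\"ahler form, hence nondegenerate. Since it annihilates the kernel of $dJ$, the map $J:\cO\to\mr{SO}(2k)/\mr U(k)$ is an immersion. The dimensions agree and the target is simply connected, so $J$ is a diffeomorphism. Every tangent plane of $N$ is then covered by Lemma \ref{curv}, and $N$ is the unit sphere. By Lemma \ref{parallel}, the map $z\mapsto J_z$ identifies the gauge field with the standard monopole.

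Suppose finally that $\kappa=d=1$ and $k>2$. Then $\cO$ is a two-sphere, and $J=z_1J_1+z_2J_2+z_3J_3$ with $\sum z_i^2=1$. As $J^2=-1$, the $J_i$ are anticommuting complex structures. At the point $J=J_3$, the equation $\beta(\zeta_1)=0$ says that $J_1=\pm iJ_2$ on the $i$-eigenspace of $J_3$, that is, $J_1=\pm J_2J_3$. So the $J_i$ span a quaternionic structure, which is parallel by Lemma \ref{parallel}, and $Z$ is its twistor space. By Lemma \ref{curv}, the quaternionic sectional curvature is $1$. A quaternion-K\"ahler manifold of dimension at least $8$ with this property is locally isometric to $\bb{HP}^{k/2}$; see Ref.~\cite{Ishihara}. Since $N$ is closed and simply connected, we have the standard monopole over $\bb{HP}^{k/2}$. This completes the proof of Theorem \ref{main}. \qed

\section{Bertrand's theorem and the magnetized Kepler problems}
Let $C(N)=(0,\infty)\times N$ carry the metric $dr^2+r^2g_N$. Thus $\bb R^n_*=C(\mr S^{n-1})$. A {\bf central field} on $C(N)$ consists of a real analytic potential $V(r)$ and a gauge field whose curvature satisfies $\iota_{\partial_r}\Omega=0$. In $\bb R^3$ this says that the electric and the magnetic vectors are radial. Radial parallel transport shows that such a gauge field is pulled back from $N$, where it is arbitrary. The phase space is $T^*(0,\infty)\times M$ and the hamiltonian is
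\begin{equation}\label{ham}
H={1\over2}p_r^2+{|v|^2\over2r^2}+V(r).
\end{equation}
The angular momentum $s=|v|$ is conserved, and the point of $M$ obeys Eq.~(\ref{Wong}) in the angular time $\int dt/r^2$.

An orbit is {\bf radial} if $s=0$, and {\bf bounded} if $r$ is bounded above on its maximal interval of existence. We call the central field a {\bf Bertrand field} if bounded non-radial orbits exist and each of them is periodic in phase space. No relation among their periods is assumed.

\begin{Thm}\label{Bertrand}
For a Bertrand field on $C(N)$ there are constants $a>0$ and $Q\ge0$ such that, up to an additive constant,
\begin{equation}\label{pot}
V={Q\over2r^2}-{a\over r}\qquad\mbox{or}\qquad V={Q\over2r^2}+ar^2.
\end{equation}

1) If $Q=0$, then $F=0$, and all geodesics of $N$ are closed with lengths in $2\pi\bb Q$.

2) If $Q>0$, then $N$ is simply connected and of even dimension, and all its geodesics are closed. If moreover $N$ is homeomorphic to a sphere, or its prime closed geodesics all have the same length, then the metric and the gauge field on $N$ are those of a standard monopole of strength $Q$ and rational radius.

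Conversely, the systems in part 1) and the standard monopoles in part 2), with the potentials (\ref{pot}), are Bertrand fields.
\end{Thm}
\begin{proof}
Put $f=r^3V'$, so that $\ddot r=(s^2-f(r))/r^3$. At the outermost point of a periodic non-radial orbit, $f>0$. Whenever $f(r_0)>s^2>0$, an orbit with angular momentum $s$ starting at $r_0$ with $\dot r=0$ stays in $r\le r_0$. It is therefore periodic, and $f\le s^2$ at its innermost point. It follows that $\inf f\le0$, and that there is an interval on which $f>0$ and $f'>0$.

Take $r_0$ in this interval and $s^2=f(r_0)$. In angular time, $w=1/r$ moves in the potential $U(w)={1\over2}s^2w^2+V(1/w)$, which has a nondegenerate minimum at $1/r_0$. Let $\Theta$ be the period of a small oscillation. Any trajectory of speed $s$ in $M$ can be combined with this oscillation to give a bounded orbit. So that trajectory is periodic, and $\Theta$ is a rational multiple of its period. By continuity, $\Theta=\Theta(s)$ does not depend on the amplitude.

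The vanishing of the first anharmonic correction to the period is the classical condition $3U''U''''=5(U''')^2$. At the minimum, writing $r$ for $r_0$, we have
$$
U''=rf',\qquad U'''=-r^3f'',\qquad U''''=r^4(3f''+rf''').
$$
So $3f'(3f''+rf''')=5r(f'')^2$ on our interval. For $\phi=(f')^{-2/3}$ this is the linear equation $r\phi''+3\phi'=0$. Hence there are constants $\gamma_0,\gamma_1$ with
\begin{equation}\label{iso}
f'=r^3(\gamma_0+\gamma_1r^2)^{-3/2},\qquad\Theta={2\pi\over\sqrt{rf'}}.
\end{equation}
These are H\'enon's isochrone potentials, cf. Ref.~\cite{RP}. Bertrand's own argument does not eliminate them here, because the periods of the angular motion are unknown. We use the phase volume instead.

Define $I(s)$ by $dI=\Theta\,d(s^2/2)$, and regard it as a hamiltonian on the connected open subset of $M$ where $s^2$ is a value of $f$ on our interval. The time-one map of $I$ is the flow (\ref{Wong}) for the time $\Theta(s)$, so every point is periodic under it. By (F2), the flow of $I$ is periodic. By (F1) and Eq.~(\ref{volume}), $f^m=s^{2m}$ is a polynomial in $I$. Suppose $\gamma_1\ne0$ and put $\zeta=(\gamma_0+\gamma_1r^2)^{1/4}$. Integrating Eq.~(\ref{iso}), we find
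$$
I={2\pi\over\gamma_1}\zeta+\mr{const},\qquad f={\zeta^2+\gamma_0\zeta^{-2}\over\gamma_1^2}+\mr{const}.
$$
So $f^m$ can be a polynomial in $I$ only if $\gamma_0=0$.

Thus $\gamma_0\gamma_1=0$, and $f=ar-Q$ or $f=2ar^4-Q$ with $a>0$. By analyticity this holds for all $r$, and $\inf f\le0$ gives $Q\ge0$. This proves Eq.~(\ref{pot}).

The preceding argument now applies to every $s>0$, with $\Theta=2\pi/\sqrt{s^2+Q}$ for the first potential and $\Theta=\pi/\sqrt{s^2+Q}$ for the second. So the flow of $\sqrt{|v|^2+Q}$ on $\{v\ne0\}$ is periodic, and its least common period $2\pi c$ has $c\in\bb Q$. Parts 1) and 2) follow from Theorem \ref{main}.

Conversely, for the potentials (\ref{pot}) the radial motion is that of the ordinary Kepler problem or oscillator with angular momentum $\sqrt{s^2+Q}$. On a bounded non-radial orbit, $r$ is therefore constant or has period $\Theta(s)$ in angular time. The period of the angular motion is a rational multiple of $\Theta(s)$, by hypothesis in part 1) and by Proposition \ref{converse} in part 2). So the orbit is periodic.
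\end{proof}

The only standard monopoles over a unit sphere are those of the first family, which include the ones over $\bb{CP}^1$ and $\bb{HP}^1$. In euclidean space we therefore have a classification with no further hypothesis.

\begin{Cor}
Let $n\ge3$. A central field on $\bb R^n_*$ is a Bertrand field if and only if one of the following holds.

1) The gauge force vanishes, and $V$ is the attractive potential of Newton or of Hooke.

2) $n=2k+1$, the gauge field is the generalized Dirac monopole with charge on a nonzero magnetic orbit of $\mr{SO}(2k)$, and up to an additive constant
\begin{equation*}
\fbox{$\displaystyle H={1\over2}\vec\pi^2+{Q\over2r^2}-{a\over r}$}\qquad\mbox{or}\qquad\fbox{$\displaystyle H={1\over2}\vec\pi^2+{Q\over2r^2}+ar^2$}\,.
\end{equation*}
Here $\vec\pi$ is the velocity, $a>0$, and $Q$ is the strength of the monopole.
\end{Cor}

The first boxed hamiltonian is the one of Ref.~\cite{Meng12}. Its rotational symmetry, its Lenz vector and its $\frk{so}(2,2k+2)$ dynamical symmetry are thus consequences of the closing of the orbits. Up to normalization, the other standard monopoles of radius $1$ give the $\mr U(1)$- and $\mr{Sp}(1)$-Kepler problems of Refs.~\cite{BM1,BM2}. The remaining simple euclidean Jordan algebras of rank at least two lead to odd-dimensional spheres, real projective spaces and the Cayley plane. By Theorem \ref{Bertrand}, the cones over these carry no Bertrand field with nonzero gauge force.

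\vskip 5pt
It would be interesting to have a quantum version of Theorem \ref{Bertrand}, with the degeneracy of the bound states in place of periodicity. Such a classification would have to include the even-dimensional models of charge $1/2$ in Ref.~\cite{Meng07}, which by the corollary have no classical counterpart among Bertrand fields with nonzero gauge force.

\end{document}
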